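# Scaling of the Krylov-complexity ridge in the tilted extended Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Krylov state complexity scales with particle number $N$ in a tilted extended Bose-Hubbard chain at unit filling, starting with all bosons on one site. Numerics for six bosons recently revealed a ridge where the on-site interaction $U$ equals the nearest-neighbor interaction $V$. We prove that this ridge becomes a jump of the scaling exponent in the thermodynamic limit. For almost every $U/J>4$, with $J$ the hopping, the complexity averaged over any fixed time $T\ge4/J$ is $N^{3/2}$ up to logarithms at $V=U$. It is of order $1/N$ for $0<|V-U|<U/2$. The lower bound on the ridge also holds for the infinite-time saturation value, and the upper bound grows only logarithmically with time. Since almost all the weight of the state lies on $O(N\ln N)$ eigenstates, the complexity exceeds the number of occupied levels by a power of $N$ while remaining exponentially smaller than the Hilbert-space dimension.

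## I. Introduction

Bosons in optical lattices with off-site interactions are described by extended Bose-Hubbard models [1], one of which has been realized by Rydberg dressing [2]. Krylov complexity [3,4] measures how far the dynamics of such a system advances along the basis generated by repeated action of the Hamiltonian. A large late-time value is often read as a sign of chaos.

Chen, Yan, Qin and Li [5] computed this quantity for six bosons on six sites of a weakly tilted chain. For the initial state $|600000\rangle$ they found a sharp ridge in the saturation value along $U\simeq V$. They called this regime quasi-chaotic and attributed it to a dense set of nearly resonant configurations. Their calculation leaves open whether the ridge survives in large systems, how high it is, and how much of the Hilbert space it involves.

Several earlier results bear on these questions. At $U=V$ a bound cluster can move by single-boson hops [6,7], and Zhang and Song described this motion by an effective "slinky" chain [8]. However, an effective Hamiltonian need not reproduce the Krylov complexity [9]. Mahapatra and Chowdhury showed that spectral bands of very small weight enhance it [10]. Lucas and Vikram bounded the Krylov depth of low-energy levels by their number, times a logarithm, times the square root of a bandwidth ratio [11]. Graded observables give lower bounds [3,12], but the natural observable here, the dipole moment, is only $O(N)$ at $U=V$.

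We obtain three results for the full Hamiltonian at fixed couplings: (i) an explicit lower bound valid at every size; (ii) upper and lower bounds on the ridge with the same exponent $3/2$; and (iii) decay as $1/N$ on both sides of the ridge. The main new step is the lower bound in (ii). It controls exponentially small parts of an interacting spectral measure by analytic continuation in the hopping. All results are analytical.

Section II defines the model and collects polynomial estimates. Section III states and proves the bounds. Section IV discusses their meaning and limits, and Sec. V concludes.

## II. Model and complexity measures

### A. Tilted chain in pair-counting form

The Hamiltonian of Ref. [5], for $N$ bosons on an open chain of $L$ sites, is

$$
H=-Jh+\frac U2\sum_i n_i(n_i-1)+V\sum_i n_in_{i+1}+F\sum_i\left(\lfloor L/2\rfloor+1-i\right)n_i. \tag{1}
$$

Here $J>0$, $h=h_++h_+^\dagger$ and $h_+=\sum_i a_{i+1}^\dagger a_i$, so $\|h_+\|\le N$. Define

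$$
X=\sum_i(i-1)n_i,\quad B=\sum_i n_in_{i+1},\quad Q=\sum_{j\ge i+2}n_in_j,\quad m=N-n_1 .
$$

Thus $X$ is the dipole moment, $B$ counts pairs at distance one, and $Q$ counts pairs at larger distance. Counting pairs gives

$$
m\le X,\qquad B\le\min(Nm,N^2/4),\qquad Q\le NX/2. \tag{2}
$$

The total number of pairs is fixed. Hence $H$ equals a constant minus

$$
G=UQ+(U-V)B+FX+Jh. \tag{3}
$$

We use the dimensionless tilt and detuning

$$
f=F/J,\qquad \lambda=N(U-V)/J.
$$

Reference [5] takes $f=0.1$.

### B. Initial state and Krylov complexity

The initial state is $\psi=|N,0,\dots,0\rangle$. It satisfies $\langle\psi|G|\psi\rangle=0$ and $\|G\psi\|=J\sqrt N$. Up to a phase, it evolves into $\psi_t=e^{iGt}\psi$. Let $\mu$ be its spectral measure for $G$, and write $\|u\|_\mu=\|u(G)\psi\|$.

The Krylov vectors $K_n$ are obtained by orthonormalizing $\psi,H\psi,H^2\psi,\dots$. Let $P_k$ project onto the span of $K_0,\dots,K_k$, which is $\{p(G)\psi:\deg p\le k\}$. The complexity is

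$$
C_K(t)=\sum_n n|\langle K_n|\psi_t\rangle|^2=\sum_{k\ge0}\varepsilon_k(t), \tag{4}
$$

where

$$
\varepsilon_k(t)=\|(1-P_k)\psi_t\|^2=\min_{\deg p\le k}\|e^{ixt}-p(x)\|_\mu^2 .
$$

An overline denotes the average over $0\le t\le T$. The saturation value is $C_K^{\rm sat}=\overline C_K(\infty)$.

Each application of $G$ raises $X$ by at most one, so $P_k\le\mathbf 1[X\le k]$. As in Refs. [3,12], this gives

$$
C_K(t)\ge\langle X\rangle_t\ge\langle m\rangle_t. \tag{5}
$$

### C. Polynomial estimates

The first estimate is a variant of Theorem 1 of Ref. [11]. It allows arbitrary spectral weights and, at finite time, needs no information on level spacings.

**Lemma 1.** Let $\|G\|\le W$, $E\ge0$ and $0<\Delta\le W$. Suppose that $G$ has at most $M$ distinct eigenvalues in $(-\infty,E+2\Delta]$. Then $\varepsilon_k(t)\le4\mu((E,\infty))$ whenever

$$
k\ge 2M\sqrt{W/\Delta}\,\log_2\!\left[6W(t+4M/\Delta)\right]. \tag{6}
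$$

If these eigenvalues are separated by at least $\delta$, one may replace $t$ in (6) by $1/\delta$.

*Proof.* We may take $M$ to be the exact number of these eigenvalues $x_1,\dots,x_M$. If $E+2\Delta\ge W$, interpolation gives $\varepsilon_{M-1}=0$.

Otherwise set $\eta=\min\{1/t,\Delta/(2M+2)\}$. Choose $x_*\in(E,E+\Delta)$ at distance at least $\eta$ from every $x_i$. Let $\Phi$ be the Chebyshev polynomial of degree $d$ for the interval $[E+2\Delta,W]$. Then $|\Phi|\le1$ on that interval. Since all its zeros lie there,

$$
|\Phi(z)|\ge|\Phi(E+\Delta)|\ge\tfrac12\,2^{d\sqrt{\Delta/W}}\qquad(\operatorname{Re}z\le E+\Delta).
$$

Put $Z(x)=\prod_i(x-x_i)$. Integrating around the rectangle $[-W-\eta,x_*]\times[-\eta,\eta]$, define

$$
u(x)=\oint\frac{dz}{2\pi i}\,\frac{e^{izt}}{\Phi(z)}\,\frac{Z(z)-Z(x)}{Z(z)(z-x)} .
$$

This polynomial has degree less than $M$. It equals $e^{ix_it}/\Phi(x_i)$ at each $x_i<x_*$ and vanishes at each $x_i>x_*$.

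The contour has length at most $6W$. On it, $|e^{izt}|\le e$ and $|Z(z)|\ge\eta^M$. For $|x|\le W$ the difference quotient of $Z$ is at most $M(3W)^{M-1}$. Therefore

$$
|u(x)|\le(6W/\eta)^M\,2^{-d\sqrt{\Delta/W}} .
$$

Choose $d=\lceil M\sqrt{W/\Delta}\log_2(6W/\eta)\rceil$. Then $p=u\Phi$ equals $e^{ixt}$ at all eigenvalues up to $E$, and $|p|\le1$ at all the others. Its degree is at most the right side of (6).

For the last statement, Lagrange's formula gives the same bound on $u$ with $\eta=\min\{\delta,\Delta/(2M+2)\}$. ∎

The second estimate is a form of Cartan's classical minimum-modulus bound [13].

**Lemma 2.** Let $\varphi$ be analytic on $|z-z_0|\le4R$, with $\varphi(z_0)\ne0$ and $|\varphi|\le e^s|\varphi(z_0)|$.

(a) There is a monic polynomial $\pi$ of degree $d\le2s$, with zeros in $|z-z_0|<2R$, such that

$$
|\varphi(z)|\ge e^{-2s}(3R)^{-d}|\varphi(z_0)\pi(z)|\qquad(|z-z_0|\le R).
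$$

(b) For $0<\eta\le1$, the real points of the disk $|z-z_0|\le R$ at which $|\varphi|<(\eta/3e)^{2s}|\varphi(z_0)|$ have total length at most $4\eta R$.

*Proof.* Take $z_0=0$ and $\varphi(0)=1$. By Jensen's formula, $\varphi$ has $d\le s/\ln2$ zeros $z_j$ in $|z|<2R$. Divide $\varphi$ by the Blaschke factors $2R(z-z_j)/(4R^2-\bar z_jz)$. The quotient $v$ has no zeros in that disk, and $|v|\le e^s$, $|v(0)|\ge1$.

Harnack's inequality for $s-\ln|v|$ gives $|v|\ge e^{-2s}$ on $|z|\le R$. There each Blaschke factor has modulus at least $|z-z_j|/3R$, which proves (a).

Part (b) follows from Pólya's theorem [14]: for monic $\pi$ of degree $d\ge1$, the real set $\{|\pi|\le\epsilon^d\}$ has length at most $4\epsilon$. ∎

We also use Bernstein's growth inequality [15]. A polynomial of degree at most $k$ obeys

$$
|p(z)|\le\max_{[0,q]}|p|\;\exp\!\left(2k\sqrt{\operatorname{dist}(z,[0,q])/q}\right). \tag{7}
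$$

## III. Krylov complexity on and off the ridge

### A. Krylov complexity vs particle number

**Theorem 1 (all sizes).** For $N,L\ge3$, $U,F\ge0$, any $V$, and $4/J\le T\le\infty$,

$$
\overline C_K(T)\ge\overline{\langle m\rangle}\ge\frac{N}{16(10+f+2|\lambda|)^2}. \tag{8}
$$

In the next two theorems $L=N$ is sufficiently large, and $J$, $U>0$ and $f>0$ are fixed. Constants $C$ may change between lines. They depend on the fixed parameters but not on $N$, $t$ or $T$.

**Theorem 2 (on the ridge).** Fix $\lambda$, so that $V=U-\lambda J/N$.

(a) If $U/J>4+|\lambda|/2$, then for all $t\ge0$,

$$
C_K(t)\le CN^{3/2}\ln N\,\ln(N+Jt). \tag{9}
$$

(b) For Lebesgue-almost every $U/J>0$ and all $4/J\le T\le\infty$,

$$
\overline C_K(T)\ge\frac{N^{3/2}}{C(\ln N)^{11/2}}. \tag{10}
$$

**Theorem 3 (off the ridge).** Fix $V\ne U$.

(a) Let $r\ge4$ be an integer. If $|U-V|<U/(r-2)$, or if $V/U$ is irrational, then for all $t\ge0$,

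$$
C_K(t)\le\frac CN(1+Jt)\left[1+(Jt)^2N^{4-r}\right]. \tag{11}
$$

(b) If $U>4J$ and $U/2\le V<U$, then $C_K(t)\le C\sqrt N\ln(N+Jt)$ for all $t\ge0$.

At fixed $V\ne U$, the right side of (8) is of order $1/N$. The three theorems therefore give, for almost every $U/J>4$ and every fixed finite $T\ge4/J$,

$$
\boxed{\;\lim_{N\to\infty}\frac{\ln\overline C_K(T)}{\ln N}=
\begin{cases}3/2,&V=U,\\ -1,&0<|V-U|<U/2.\end{cases}\;} \tag{12}
$$

The first line also holds for growing windows with $\ln(JT)=N^{o(1)}$.

In the proofs of Theorems 2 and 3, $W$ is a sufficiently large constant times $N^2$, so that $\|G\|\le W$.

### B. Depletion of the first site

To prove Theorem 1 we use the equation of motion of $b=a_1^\dagger n_1a_2$. Its commutators are

$$
\begin{aligned}
{}[b,h]&=n_1(n_1-1)-2n_1n_2+a_1^{\dagger2}a_2^2+a_1^\dagger n_1a_3,\\
[b,X]&=b,\qquad [b,Q]=-n_3b,\qquad [b,B]=b\,(n_1+1+n_3-n_2).
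\end{aligned}
$$

Let $\rho=\langle m\rangle_t/N\le1$. By the Cauchy-Schwarz inequality, each of $|\langle b\rangle|$, $|\langle a_1^{\dagger2}a_2^2\rangle|$ and $|\langle a_1^\dagger n_1a_3\rangle|$ is at most $N^2\sqrt\rho$. Likewise $|\langle[b,B]\rangle|\le N^3\sqrt\rho$. Since $n_1(n_1-1)-2n_1n_2\ge N(N-1)-4Nm$,

$$
\operatorname{Re}\langle[b,h]\rangle\ge N(N-1)-6N^2\sqrt\rho .
$$

Next we bound the term proportional to $U$. The operator $n_3b$ has at most one nonzero entry in each row and column. This entry is $n_1n_3\sqrt{(n_1+1)n_2}\le Nn_1n_3$, and $n_1n_3$ is at most the value of $Q$ in either of the two Fock states it connects. Hence $|\langle n_3b\rangle|\le N\langle Q\rangle$.

Separating the first bond from the others gives $|\langle h\rangle|\le2N\sqrt\rho+2N\rho$. Energy conservation, $\langle G\rangle=0$, together with (2) then yields

$$
U\langle Q\rangle\le|U-V|\langle B\rangle+J|\langle h\rangle|\le JN(|\lambda|+4)\sqrt\rho .
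$$

Adding all terms,

$$
\operatorname{Re}\langle[b,G]\rangle\ge JN^2\left[\tfrac12-(10+f+2|\lambda|)\sqrt\rho\right].
$$

Now $d\langle b\rangle/dt=i\langle[b,G]\rangle$ and $b\psi=0$. The time average of the left side is therefore at most $N^2/T\le JN^2/4$. It follows that $\overline{\sqrt\rho}\ge1/[4(10+f+2|\lambda|)]$. Jensen's inequality and (5) give (8). ∎

### C. Comparable interactions: upper bound

We prove Theorem 2(a) by comparing the decay of the spectral weight with the growth of the number of levels.

*Spectral weight.* By (2), the diagonal part of $G$ is at most $\omega X$, where $\omega=UN/2+J(f+|\lambda|)$. The off-diagonal entries are nonnegative. By the Trotter formula, $\langle\psi|e^{sG}|\psi\rangle$ is nondecreasing in every matrix entry for $s>0$.

We may therefore replace $G$ by the noninteracting operator $\omega X+Jh$, for which this expectation is the $N$th power of a one-particle amplitude. The one-particle matrix is in turn dominated entrywise by the oscillator $\omega a^\dagger a+J(a+a^\dagger)$. Thus

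$$
\langle\psi|e^{sG}|\psi\rangle\le\exp\!\left[N(J/\omega)^2(e^{s\omega}-1-s\omega)\right].
$$

Taking $e^{s\omega}=N$ and applying Markov's inequality gives

$$
\mu((E,\infty))\le e^{4J^2/U^2}N^{-E/\omega}. \tag{13}
$$

*Number of levels.* Put $\kappa=(2+|\lambda|/4)J/U<1/2$. Fix $\theta\in(0,1/4)$ so small that

$$
2\kappa+6\theta\le\frac{1-3\theta}{1+\theta}. \tag{14}
$$

We have $G\ge UQ+FX-\kappa UN$. By the min-max principle, the number of eigenvalues up to $(j-\kappa)UN$ is at most the number $\nu(j)$ of Fock states with $Q\le jN$ and $FX\le jUN$.

In such a state, let $i$ be the first site with $n_1+\dots+n_i\ge N/2$. Let $z_1$ and $z_2$ count the bosons at distance greater than one and greater than two from $i$. For $j\le\theta N/5$ there are four restrictions.

1. Since $X\ge(i-1)N/2$, there are at most $1+2jU/F$ choices of $i$.
2. Each of the $z_1$ bosons is at distance at least two from at least $N/2$ others. Hence $Q\ge z_1N/4$, so $n_{i\pm2}\le z_1\le4j$.
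3. Since $n_{i-1}n_{i+1}\le jN$, this pair of occupations takes at most $2N+1+jN(1+\ln N)$ values.
4. Since $z_2(N-z_1)\le Q$, we have $z_2\le(1+\theta)j$. These bosons have at most $N^{\lfloor(1+\theta)j\rfloor}$ arrangements.

The total particle number fixes $n_i$. Therefore

$$
\nu(j)\le C(1+j)^4N^{1+\lfloor(1+\theta)j\rfloor}\ln N. \tag{15}
$$

For $j>\theta N/5$ and large $N$, (15) holds because the whole space has dimension at most $4^N$.

*Summation.* Apply Lemma 1 with $\Delta=\theta UN$ and $E_l=l\Delta$, $l\ge0$. Take $M$ to be the bound (15) at $j_l=(l+2)\theta+\kappa$. The resulting degrees satisfy

$$
k_l\le C(1+j_l)^5N^{3/2+\lfloor(1+\theta)j_l\rfloor}\ln N\,\ln(N+Jt).
$$

By (4),

$$
C_K(t)\le k_0+4\sum_{l\ge1}k_l\,\mu((E_{l-1},\infty)).
$$

For large $N$ we have $UN/\omega\ge2-\theta$. By (13), the $l$th term of the sum is at most the right side of (9) times $(1+j_l)^5N^{\alpha_l}$, where

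$$
\alpha_l=\lfloor(1+\theta)j_l\rfloor-(2-\theta)(j_l-\kappa-3\theta).
$$

If $(1+\theta)j_l<1$, then $\alpha_l\le0$, and the number of such $l$ is independent of $N$. For all other $l$, (14) gives $\alpha_l\le-\theta j_l$. The sum thus converges uniformly in $N$. Finally, (14) gives $(1+\theta)j_0<1$, so $k_0$ also obeys (9). ∎

### D. Comparable interactions: lower bound

The proof of Theorem 2(b) has the following structure. Steps 1–4 show that $\mu$ has enough weight, on enough distinct levels, near each of many high energies. Step 5 deduces that a normalized polynomial of degree somewhat below $N^{3/2}$ cannot be exponentially large in $N$. Step 6 shows that such a polynomial cannot move a finite fraction of the bosons, whereas the dynamics does so by Theorem 1.

Set $U=1$, fix an integer $J_0\ge1$, and consider $0<J\le J_0$. Constants in Steps 1–5 depend only on $J_0$, $f$ and $\lambda$. Define

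$$
\Lambda=\ln N,\qquad w=\lfloor N/\Lambda^3\rfloor,\qquad q_c=c(N-c),\qquad g_c(x)=e^{-w(x-q_c)^2/N^2}
$$

for integers $0\le c\le w$. The value $q_c$ is the interaction cost of detaching a group of $c$ bosons. We first truncate the tilt:

$$
\widetilde G(J)=Q+JA,\qquad A=h+f\min(X,N)+\lambda B/N .
$$

Here $\|A\|\le aN$, with $a=2+f+|\lambda|/4$.

**Step 1: a determinant at small hopping.** Fix $1\le c\le w$ and write $q=q_c$. We claim that every Fock state with $X<2c$ has $Q<q$.

Such a state has $y=c-u$ bosons on sites $i\ge3$, with $u\ge1$. Fewer than $u$ of them lie on sites $i\ge5$. Hence

$$
Q\le y(N-y)+uy=q-u(N-3c+2u)<q .
$$

For $0\le k\le2w$, let $\phi_k$ be the Fock state with $X=2c+k$ that has $N-c$ bosons on site 1 and the other $c$ on one site or two adjacent sites with $i\ge3$. These states exist because $L\ge2w+3$. They all have $Q=q$, and consecutive ones differ by one hop.

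For complex $|J|\le J_*=1/(4aN)$, the resolvent of $\widetilde G$ has norm at most 4 on the circle $|z-q|=1/2$. Let $\Pi(J)$ be the Riesz projector for this circle. The entries

$$
Y_{ki}(J)=\langle\phi_k|(\widetilde G-q)^i\,\Pi|\psi\rangle,\qquad0\le k,i\le2w,
$$

are analytic in $J$ and bounded by 2.

Expand the resolvent in $J$. Row $k$ is divisible by $J^{2c+k}$. Its coefficient at that order is a sum over sequences of rightward hops from $\psi$ to $\phi_k$. A sequence whose states have $Q$-values $Q_0,\dots,Q_{2c+k}$ contributes the product of its hopping amplitudes, each at least 1, times

$$
\operatorname*{Res}_{z=q}\frac{(z-q)^i}{\prod_{j=0}^{2c+k}(z-Q_j)} .
$$

By the claim, at most $k+1$ of the $Q_j$ equal $q$. The residue therefore vanishes for $i>k$. For $i=k$ it is either zero or $\prod_{j<2c}(q-Q_j)^{-1}\ge N^{-4c}$. The second case occurs for a sequence through $\phi_0,\dots,\phi_k$.

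The leading coefficients thus form a triangular matrix with no cancellation on its diagonal. With $\sigma=\sum_k(2c+k)\le Cw^2$, the function $\varphi(J)=J^{-\sigma}\det Y(J)$ is analytic and obeys

$$
|\varphi(0)|\ge e^{-Cw^2\Lambda},\qquad\max_{|J|\le J_*}|\varphi|\le e^{Cw^2\Lambda}.
$$

Lemma 2(b), with $R=J_*/4$ and $\eta=1/16$, gives a real $J_1\in[J_*/8,J_*/4]$ with

$$
|\det Y(J_1)|\ge e^{-Cw^2\Lambda}. \tag{16}
$$

**Step 2: continuation to fixed hopping.** Consider the entire function

$$
\Gamma_c(J)=\det\left[\langle\psi|(\widetilde G-q)^{i+j}g_c(\widetilde G)^2|\psi\rangle\right]_{i,j=0}^{2w}.
$$

For real $J$ it is a Gram determinant. Since $g_c^2\ge1/2$ on $|x-q|\le1/2$, its matrix at $J_1$ dominates $Y^\dagger Y/2$. By (16), $\Gamma_c(J_1)\ge e^{-Cw^2\Lambda}$.

For complex $J$, write $g_c(x)^2$ as the average of $e^{i\tau(x-q)}$ over a centered Gaussian $\tau$ of variance $4w/N^2$. Since

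$$
\|e^{i\tau\widetilde G}\|\le e^{|\tau|\,|\operatorname{Im}J|\,aN},
$$

we have $\|g_c(\widetilde G)^2\|\le e^{Cw}$ for $|J|\le5J_0$. Hence $|\Gamma_c|\le e^{Cw^2\Lambda}$ on that disk.

Apply Lemma 2(b) with $z_0=J_1$, $R=J_0$ and $\eta=N^{-3}$. It gives

$$
\Gamma_c(J)\ge e^{-Cw^2\Lambda^2} \tag{17}
$$

on $(0,J_0]$, outside a set of length $4J_0N^{-3}$. The union of these sets over $c$ has length at most $4J_0N^{-2}$, which is summable in $N$. By the Borel-Cantelli lemma, almost every $J$ satisfies (17) for all large $N$ and all $1\le c\le w$. Fix such a $J$.

**Step 3: norms of monic polynomials.** Let $\gamma_i$ be the minimum of $\|(\pi g_c)(\widetilde G)\psi\|$ over monic $\pi$ of degree $i$. Gram-Schmidt orthogonalization gives $\Gamma_c=\prod_{i=0}^{2w}\gamma_i^2$. Moreover $\gamma_0\le1$ and $\gamma_{i+1}\le W\gamma_i$. For $d\le w$ it follows that

$$
\Gamma_c\le W^{Cw^2}\gamma_d^{\,2(2w+1-d)} .
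$$

The last exponent exceeds $2w$, so (17) implies

$$
\gamma_d\ge e^{-Cw\Lambda^2}\qquad(d\le w). \tag{18}
$$

**Step 4: restoring the tilt.** We use a Combes-Thomas conjugation [16]. Let $\Omega$ be the rectangle $|\operatorname{Re}z|\le2W$, $|\operatorname{Im}z|\le4J_0N$. Its boundary is at distance at least $4J_0N$ from the spectra of $G$ and $\widetilde G$.

Conjugation by $e^X$ changes either operator by at most $(e-e^{-1})JN<3J_0N$ in norm. On $\partial\Omega$, the resolvents of both operators and of their conjugates therefore have norm at most 1. Also $e^{-X}\psi=\psi$ and $\|(G-\widetilde G)e^{-X}\|\le2We^{-N}$. Cauchy's formula and the resolvent identity give, for entire $u$,

$$
\|e^Xu(G)\psi\|\le CW\max_\Omega|u|, \tag{19}
$$

$$
\|u(G)\psi-u(\widetilde G)\psi\|\le CW^2e^{-N}\max_\Omega|u|. \tag{20}
$$

Let $\pi$ be monic, of degree at most $w$, with zeros in $|z|\le W$. For $u=\pi g_c$, the right side of (20) is at most $e^{-N+Cw\Lambda}$. This is negligible compared with (18), because $w\Lambda^2=o(N)$. Hence

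$$
\|\pi g_c\|_\mu\ge e^{-Cw\Lambda^2}\qquad(1\le c\le w). \tag{21}
$$

**Step 5: normalized polynomials are subexponential.** Set

$$
k_*=\lfloor w^{3/2}/(12\Lambda)\rfloor,\qquad R=N\Lambda^2 .
$$

Let $p\ne0$ have degree at most $k_*$ and $\|p\|_\mu\le1$. Let $S=\max_{[0,q_w]}|p|$ be attained at $x_0$. Since $q_w\ge wN/2$, (7) gives

$$
|p(z)|\le S\exp\!\left(\frac w4\sqrt{\operatorname{dist}(z,[0,q_w])/R}\right). \tag{22}
$$

Lemma 2(a) therefore applies at $x_0$ with $s=w/2$. It supplies a monic $\pi$ of degree at most $w$, with zeros in $|z|\le W$, such that

$$
|p(x)|\ge Se^{-Cw\Lambda}|\pi(x)|\qquad(|x-x_0|\le R).
$$

Consecutive $q_c$ differ by less than $N$, so some $1\le c\le w$ has $|q_c-x_0|\le N$. At points of the spectrum with $|x-x_0|>R$,

$$
|\pi g_c|\le(2W)^we^{-w\Lambda^4/4}.
$$

This is negligible compared with (21). The lower bound (21) thus survives restriction to $|x-x_0|\le R$. Since $g_c\le1$, we obtain

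$$
1\ge\|p\|_\mu\ge Se^{-Cw\Lambda^2},\qquad\text{so}\qquad S\le e^{CN/\Lambda}. \tag{23}
$$

**Step 6: comparison with the dynamics.** For $z\in\Omega$, put $\xi=|\operatorname{Re}z|/N$. By (22) and (23),

$$
|p(z)g_0(z)|\le S\exp\!\left[w\left(\tfrac14\sqrt{\xi+4J_0}+16J_0^2-\xi^2\right)\right]\le e^{CN/\Lambda}.
$$

Let $\beta=1/[32(10+f+2|\lambda|)^2]$. Equation (19) gives

$$
\|\mathbf 1[X\ge\beta N]\,g_0(G)p(G)\psi\|\le e^{-\beta N+CN/\Lambda}.
$$

Choose $p$ so that $p(G)\psi=P_{k_*}\psi_t$. The filter $g_0$ hardly changes the evolving state, because

$$
\|(1-g_0(G))\psi_t\|\le\frac{\sqrt w}{N}\|G\psi\|=J\sqrt{w/N}\to0 .
$$

Therefore, uniformly in $t$,

$$
\|\mathbf 1[X\ge\beta N]\psi_t\|^2\le\varepsilon_{k_*}(t)+o(1).
$$

Theorem 1 gives $\overline{\langle m\rangle}\ge2\beta N$. Since $m\le\min(X,N)$, the time average of the left side is at least $\beta$. The sequence $\varepsilon_k$ is nonincreasing, so (4) gives $\overline C_K(T)\ge\beta k_*/2$ for large $N$. This is (10). Taking all integers $J_0$ completes the proof. ∎

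### E. Detuned regime

*Proof of Theorem 3(a).* Let $G_r$ be the compression of $G$ to $X\le r$. The dimension of this subspace is independent of $N$ for large $N$. With $y=\sum_{i\ge3}n_i$, the diagonal entries of $G_r/N$ are

$$
(U-V)n_2+Uy+O(1/N).
$$

Its off-diagonal entries are $O(N^{-1/2})$ for hops on the first bond and $O(N^{-1})$ for other hops.

Consider the three states $|N-k,k,0,\dots\rangle$ with $k=0,1,2$. A degeneracy of their limiting diagonal values would require $(k-n_2)(U-V)=Uy$, with $y\ge1$ and $|k-n_2|\le r-2$. The hypothesis excludes this. Each of the three states therefore continues to an isolated eigenvector of $G_r$, with eigenvalue $E_k=Nk(U-V)+o(N)$.

Let $v_k$ be the projection of $\psi$ onto that eigenvector, and put $\chi=\psi-v_0-v_1-v_2$. Expand the Riesz projectors in the off-diagonal part of $G_r/N$. This gives $\|v_0-\psi\|=O(N^{-1/2})$.

Hopping sequences confined to the three states contribute nothing to $\chi$, because they have no poles inside its contour. Any other sequence contains three hops on the first bond, or one there and one elsewhere. Hence $\|\chi\|=O(N^{-3/2})$.

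Reaching $X=r$ takes $r$ hops, so the component of $v_k$ there is $O(N^{-r/2})$. Consequently $\|(G-E_k)v_k\|=O(N^{(1-r)/2})$, and Duhamel's formula gives

$$
\Big\|\psi_t-\sum_{k=0}^2e^{iE_kt}v_k\Big\|\le C\left(N^{-3/2}+JtN^{(1-r)/2}\right).
$$

Let $p$ be the quadratic with $p(E_k)=e^{iE_kt}$. It has bounded coefficients in the variable $x/N$. Thus

$$
p(G)\psi=p(G_r)\psi=\sum_ke^{iE_kt}v_k+O(N^{-3/2}).
$$

Using this quadratic and the constant $e^{iE_0t}$ as trial polynomials, we find

$$
\varepsilon_0\le C\left[N^{-1}+(Jt)^2N^{1-r}\right],\qquad
\varepsilon_2\le C\left[N^{-3}+(Jt)^2N^{1-r}\right].
$$

Taylor's theorem gives $\varepsilon_k\le4^{-k}$ for $k\ge2eWt$. Splitting the sum (4) at $k=\lceil2eWt+\ln N\rceil$ yields

$$
C_K(t)\le2\varepsilon_0+CN^2(1+Jt)\,\varepsilon_2+C/N,
$$

which proves (11). ∎

*Proof of Theorem 3(b).* Repeat Sec. III C with $\kappa=2J/U$. Since $0<U-V\le U/2$, each pair contributes at most $U/2$ times its separation to $UQ+(U-V)B$. The separations sum to at most $NX$, so (13) holds with $\omega=UN/2+F$.

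Keeping the positive term $(U-V)B$ in the level count adds the restriction $Q+B\le CjN$. Each boson away from the median site $i$ is on a different site from at least $N/2$ others. Hence $N-n_i\le4(Q+B)/N\le Cj$. The number of choices in restriction 3 drops to $C(1+j)^2$, which removes the factor $N\ln N$ from (9). ∎

## IV. Discussion

Equation (3) explains the position of the ridge. At $V=U$, every state with $Q=0$ has the same interaction energy as $\psi$. These $N(L-1)+1$ states, with all bosons on at most two adjacent sites, form the slinky chain of Ref. [8].

That chain does not give the height of the ridge. Its Krylov basis is its Fock basis, so its complexity equals $\langle X\rangle$, which energy conservation bounds by $2N/f$. By Theorem 2, the true complexity exceeds this by a factor $N^{1/2+o(1)}$, for almost every fixed $U/J>4$, however large.

The height also exceeds the number of occupied levels. Under the hypotheses of Theorem 2(a), Chebyshev's inequality puts all but $O(1/N)$ of the spectral weight below $\theta UN$. By (15), only $O(N\ln N)$ levels lie there. The remaining factor $\sqrt N$ comes from the nearly empty high-energy part of the spectrum, which the Krylov polynomials must also control. The sensitivity to weak spectral components described in Ref. [10] thus changes a finite-size exponent here. It also follows that the square-root bandwidth factor in Lemma 1, of the type found in Ref. [11], is attained up to logarithms in a local interacting model.

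For times up to $e^{O(N)}$, Eq. (9) is still $O(N^{5/2}\ln N)$, whereas the Hilbert-space dimension is $\binom{2N-1}{N}$. The ridge therefore does not indicate spreading over a finite fraction of the many-body space. This conclusion concerns the localized initial state and makes no claim about bulk level statistics.

The results have three limitations.

- The constants are not optimized and give no quantitative prediction at $N=6$.
- Theorem 2(b) leaves out an unspecified set of couplings of measure zero. On that set we have only the linear bound (8).
- The upper bounds do not cover $T=\infty$ without information on level spacings.

For the last point, a sufficient condition is that, for some fixed $\alpha$ and every $M$, the lowest $M$ distinct levels of $G$ are separated by at least $J(NM)^{-\alpha}$. The last statement of Lemma 1 and the summation in Sec. III C then give $C_K^{\rm sat}\le CN^{3/2}\ln^2N$. We have not proved this spacing condition. The lower bound (10) on $C_K^{\rm sat}$ does not use it.

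## V. Conclusion

We have shown that the ridge found for six bosons in Ref. [5] persists and sharpens in the thermodynamic limit. For almost every $U/J>4$, the Krylov complexity averaged over a fixed window grows as $N^{3/2}$, up to logarithms, at $V=U$. It decays as $1/N$ at any fixed detuning with $|V-U|<U/2$. Resonant cluster motion fixes the position of the ridge, while weakly populated high-energy levels are needed to account for its height. Open problems include the exact logarithmic factors, an unconditional upper bound at infinite time, and the scaling for uniform and staggered initial states.
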